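\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\IND}[1]{\mathbb{I}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{On the Minimax Optimality of a Multiscale Crossmatch Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The crossmatch test of \cite{rosenbaum} uses only interpoint distances, and its null distribution depends only on the sample sizes. We construct a multiscale version that keeps both properties and has optimal power. For H\"older densities it attains the adaptive minimax rate, including the exact iterated-logarithm factor, for every smoothness and every intrinsic dimension. In general metric spaces, we show that a distance-based test needs on the order of $k^{4/5}\eps^{-6/5}+k^{1/2}\eps^{-2}$ observations to detect a difference of mass $\eps$ carried by $k$ small regions, and that the same test achieves this up to an iterated logarithm in the second term. The test is also consistent, and root-$n$ consistent in every bounded direction, on every separable metric space.
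\end{abstract}

\section{Introduction}

In the two-sample problem, one is given independent samples $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ and must decide whether they have the same distribution. On the line, procedures such as the runs test \citep{ww} sort the pooled sample and then look only at the sequence of sample labels, so their null distributions can be tabulated once and for all. Beyond the line, a common substitute for sorting is to build a graph $\cG$ on the pooled sample from the interpoint distances, and to reject when
\begin{equation}\label{chi}
\chi(\cG)=\#\{\text{edges of $\cG$ joining an $X$ to a $Y$}\}
\end{equation}
is small. With a minimum spanning tree \citep{fr} or a nearest-neighbor graph \citep{schilling}, the null distribution of \eqref{chi} depends on the data through the shape of the graph. \cite{rosenbaum} took $\cG$ to be a minimum-length matching, whose shape is always the same, and obtained an exactly distribution-free test. Other tests with this property use statistically equivalent blocks \citep{anderson}, Hamiltonian paths \citep{biswas}, or optimal transport ranks \citep{debsen,dbs}.

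\cite{ap} proved that Rosenbaum's test is consistent against fixed alternatives in $\mathbb{R}^d$. Its power is nevertheless limited: \cite{bhattacharya} showed that its Pitman efficiency is zero. The minimax benchmark was set by \cite{aps}, who found that the optimal $L^2$ separation rate for $s$-H\"older densities in dimension $d$ is $(m\wedge n)^{-2s/(4s+d)}$. They noted that the minimax performance of graph-based tests was unknown. They also conjectured that the sharp result of \cite{ingster} on adaptation to $s$, in which $n$ becomes $n/\sqrt{\log\log n}$, extends to higher dimensions. Since then, kernel and bin-count tests have been shown to be adaptive up to powers of $\log\log n$ \citep{liyuan,kbw,schrab} and to benefit from a low intrinsic dimension \citep{chengxie}. Such tests are calibrated by resampling or by a limit theorem \citep{skr}. To our knowledge, no exactly distribution-free multivariate two-sample test has been shown to be minimax optimal, even when $s$ and $d$ are known.

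This leaves two questions. How much power is lost by insisting on a fixed null distribution? How much is lost by using only the distances? We answer both with a single test, which has no tuning parameter and combines the counts \eqref{chi} over a family of matchings and unions of cliques of fixed joint shape.
\begin{itemize}
\item Its null distribution depends only on the sample size (Theorem~\ref{thm:null}).
\item For $s$-H\"older densities on a bi-Lipschitz image of $[0,1]^d$ in any metric space, it detects an $L^2$ separation of order $(\sqrt{\log\log n}/n)^{2s/(4s+d)}$, for all $s>0$ and $d\ge1$ (Theorem~\ref{thm:holder}). No adaptive test does better (Theorem~\ref{thm:adapt}). In this setting, then, neither restriction costs more than a constant, and the conjectured rate is correct.
\item In an arbitrary metric space, it detects a difference of mass $\eps$ on $k$ small regions, in the sense of Section~\ref{sec:metric}, from about $k^{4/5}\eps^{-6/5}+k^{1/2}\eps^{-2}$ observations (Theorem~\ref{thm:metric}). Every distance-based test needs that many, however it is calibrated (Theorem~\ref{thm:lower}). For $k$ known categories, the first term would be $k^{2/3}\eps^{-4/3}$ \citep{chan}.
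\item It is consistent against all fixed alternatives, and root-$n$ consistent in all bounded directions, on every separable metric space (Theorem~\ref{thm:consistent}).
\end{itemize}

Several ingredients are borrowed. Weighting the matched pairs by a ranking was already considered by \cite{rosenbaum}. Our cliques are statistically equivalent blocks, and our cells come from a hierarchy of nets of the kind used in proximity search \citep{kl}. The multiscale normalization and the proof of Theorem~\ref{thm:adapt} follow \cite{ingster}. The expression $k^{4/5}\eps^{-6/5}+k^{1/2}\eps^{-2}$ first appeared in \citep{dkn}, for comparing two distributions on the line over unions of $k$ intervals.

\section{Setting}

The observations lie in a separable metric space $(\cX,\rho)$. The $X$'s are IID with law $P$, the $Y$'s are IID with law $Q$, and we test
\[
H_0:P=Q\quad\text{versus}\quad H_1:P\ne Q .
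\]
We assume that $m=n\ge8$. If the sizes differ, we truncate the larger sample, and our upper bounds hold with $m\wedge n$ in place of $n$. A test is \emph{distance-based} if it is a possibly randomized function of the distance matrix of $(X_1,\dots,X_n,Y_1,\dots,Y_n)$. The error levels $\alpha,\beta>0$ are fixed, with $\alpha+\beta<1$.

Let $\mu=(P+Q)/2$, $\nu=(P-Q)/2$ and $\theta=\dd\nu/\dd\mu$. Then $|\theta|\le1$, and $\int|\theta|\dd\mu$ is the total variation distance between $P$ and $Q$. For a Borel set $A$, let $\theta_*(A)$ be the largest $a\in[0,1]$ such that either $\theta\ge a$ almost everywhere on $A$ or $\theta\le-a$ almost everywhere on $A$, with $\theta_*(A)=0$ if there is none. Put
\[
w(A)=\theta_*(A)\mu(A)\le|\nu(A)| .
\]

Give the label $\xi=1$ to the $X$'s and $\xi=-1$ to the $Y$'s. Attach to each observation an independent uniform \emph{mark}, to be used for breaking ties. Shuffle the pooled sample at random and split its first $4N$ elements into groups $0,1,2,3$, each of size $N=\lfloor n/2\rfloor$. In the \emph{IID model}, the labels are instead independent fair signs, so that the labeled observations $(Z,\xi)$ are IID with $Z\sim\mu$ and $\E[\xi\mid Z]=\theta(Z)$.

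\begin{lem}\label{lem:iid}
An event determined by three of the groups has probability at most three times its probability in the IID model.
\end{lem}

\begin{proof}
Given the labels, the two models agree. For a sequence of $3N$ labels of which $j$ are positive, the ratio of the two probabilities is
\[
\frac{\P({\rm Bin}(2n-3N,1/2)=n-j)}{\P({\rm Bin}(2n,1/2)=n)}\le\frac{(n/2)^{-1/2}}{(4n)^{-1/2}}<3 .\qedhere
\]
\end{proof}

\section{The multiscale crossmatch test}

\subsection{Cells}

The points $z_1,\dots,z_N$ of group 0 are called \emph{pilots}. For $\ell\in\mathbb{Z}$ let $r_\ell=4^{-\ell}$. Scan the pilots in order, keep each one that is at distance more than $r_\ell$ from all those already kept, and call the resulting net $\cN_\ell$. For a pilot $z$, let $p_\ell(z)$ be the first element of $\cN_\ell$ within distance $3r_\ell$ of $z$. For large $\ell$, this is the first pilot at the same location as $z$. Hence
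\[
c_\ell(z)=p_\ell\circ p_{\ell+1}\circ\cdots\circ p_{\ell'}(z)
\]
does not depend on $\ell'$ once $\ell'$ is large, and $\rho(z,c_\ell(z))\le4r_\ell$.

Let $z(x)$ be the first pilot among those nearest to $x\in\cX$. We say that $x$ is \emph{covered} at level $\ell$ if $\rho(x,z(x))\le r_\ell$. The \emph{cell} of level $\ell$ with \emph{center} $c\in\cN_\ell$ consists of the covered points $x$ with $c_\ell(z(x))=c$. Cells have the following properties.
\begin{itemize}
\item[(C1)] The cells of level $\ell$ partition the points covered at that level. Each one is contained in a cell of level $\ell-1$, called its parent.
\item[(C2)] A cell of level $\ell$ lies within distance $5r_\ell$ of its center, and distinct centers are more than $r_\ell$ apart.
\item[(C3)] If $\rho(x,z_i)\le r_\ell/2$, then $x$ lies in a cell of level $\ell$ whose center is among $z_1,\dots,z_i$.
\end{itemize}
Only (C3) needs comment. Some $z'\in\cN_\ell$ of index at most $i$ is within $r_\ell$ of $z_i$. Passing through $z(x)$, $x$ and $z_i$, the distance from $c_{\ell+1}(z(x))$ to $z'$ is at most $r_\ell+r_\ell/2+r_\ell/2+r_\ell=3r_\ell$. So $c_\ell(z(x))$ does not come after $z'$.

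The \emph{address} of $x$ is the sequence, indexed by $\ell$, of the indices of the centers of its cells, with entry $0$ where $x$ is not covered. All addresses have entry $1$ for $\ell$ sufficiently negative, so they can be ordered lexicographically. Every cell is an interval in this order.

\subsection{Graphs and test statistic}

\emph{Group 1.} Order all pairs of points by length, breaking ties by the sum of the marks. The nearest neighbor of a point is its partner in the first pair that contains it. List the pairs of mutual nearest neighbors in increasing order. These pairs are disjoint, and they form the first round of the greedy matching.

\emph{Group 2.} Two points are \emph{twins} if some cell contains both of them and no other point of the group. By (C1), twin pairs are disjoint. The \emph{depth} of a pair is the supremum of the levels at which its points share a cell. List the twin pairs by decreasing depth, breaking ties by the sum of the marks.

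In groups $g=1,2$, extend the list to $\lfloor N/2\rfloor$ disjoint pairs by pairing the remaining points in their shuffled order. Let $\cM_{g,j}$ be the matching formed by the first $j$ pairs.

\emph{Group 3.} Sort the points by address, breaking ties by mark. For each power of two $b\in[4,N]$, the points of rank $b,2b,\dots,\lfloor N/b\rfloor b$ are called \emph{separators}. Let $\cG_b$ be the graph that joins the $b-1$ points immediately preceding each separator into a clique.

For a graph $\cG$, let $W(\cG)$ be the sum of $\xi_i\xi_{i'}$ over its edges $\{i,i'\}$. This is the number of edges minus $2\chi(\cG)$. For $0<\Lambda\le N$ define
\[
v(\Lambda)=\sqrt{N\Lambda L(\Lambda)},\qquad L(\Lambda)=\log\big(e+\min\{|\log\Lambda|,\log(N/\Lambda)\}\big).
\]
Since $\log L$ is a $(1/e)$-Lipschitz function of $\log\Lambda$,
\begin{equation}\label{v}
(\Lambda'/\Lambda)^{1/4}\le v(\Lambda')/v(\Lambda)\le(\Lambda'/\Lambda)^{3/4},\qquad \Lambda\le\Lambda' .
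\end{equation}
The test statistic is $T=T_1\vee T_2\vee T_3$, where
\[
T_g=\max_{1\le j\le N/2}\frac{W(\cM_{g,j})}{v(j/N)}\quad(g=1,2),\qquad T_3=\max_b\frac{W(\cG_b)}{v(b)} .
\]
The \emph{multiscale crossmatch test} rejects when $T$ exceeds its null $(1-\alpha)$-quantile $t_{n,\alpha}$. It is distance-based.

\subsection{Null distribution}

\begin{thm}\label{thm:null}
If $P=Q$, the law of $T$ depends only on $n$. Moreover, $\sup_n t_{n,\alpha}<\infty$.
\end{thm}

\begin{proof}
If $P=Q$, the shuffled labels form a uniformly random arrangement of $n$ positive and $n$ negative signs, independent of the shuffled points and marks. The construction reorders groups 1, 2 and 3 without looking at the labels, so the reordered labels are again a uniformly random arrangement. The statistic $T$ is a fixed function of them. This proves the first claim.

For the second, Lemma~\ref{lem:iid} lets us take the labels to be IID. Then $j\mapsto W(\cM_{g,j})$ is a simple random walk. Hoeffding's maximal inequality on the ranges $2^{-i-1}<j/N\le2^{-i}$ gives
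\[
\P(T_g>x)\le\sum_{i\ge1}\big(e+(i+1)\log2\big)^{-x^2/4},\qquad g=1,2 .
\]
A clique of $\cG_b$ contributes $\frac12[(\sum\xi_i)^2-(b-1)]$, which is centered with sub-exponential norm $O(b)$. By Bernstein's inequality and $L(b)\le N/b$, we have $\P(W(\cG_b)>xv(b))\le e^{-cxL(b)}$ for $x\ge1$, with $c>0$ absolute. Hence $\P(T_3>x)\le2\sum_{i\ge0}(e+i\log2)^{-cx}$. These bounds do not depend on $n$ and tend to zero as $x\to\infty$.
\end{proof}

\section{Power for general distributions}

Let $x_\alpha=1\vee\sup_nt_{n,\alpha}$. By Lemma~\ref{lem:iid}, the test has power at least $1-\beta$ whenever, in the IID model, $\P(T_1\le x_\alpha)\le\beta/3$ or $\P(T_2\vee T_3\le x_\alpha)\le\beta/3$. We therefore carry out all power calculations in the IID model. We use the Efron--Stein inequality in the form $\Var F\le\sum_i\E(F-F_i)^2$, where $F_i$ is the statistic $F$ computed without the $i$th point.

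We begin with group 1.

\begin{prp}\label{prp:pairs}
Let $\delta>0$ and $p=\sup_x\mu\{y:\rho(x,y)\le\delta\}$. Let $J$ be the number of pairs of mutual nearest neighbors of length at most $\delta$, and let $W=W(\cM_{1,J})$. Then $\E J\le N^2p$, $\Var W\le8N^2p$, and
\[
\E W=\binom N2\iint_{\rho(x,y)\le\delta}\pi(x,y)\,\nu(\dd x)\nu(\dd y)
\]
for some function $\pi$ with $0\le\pi\le1$ and $\pi(x,y)\ge1-N\mu\{z:\rho(x,z)\le2\delta\}$.
\end{prp}

\begin{proof}
Let $\pi(x,y)$ be the probability that points 1 and 2 are mutual nearest neighbors, given that they are located at $x$ and $y$. Everything but the variance bound is then immediate.

Let $D$ be the number of points within $\delta$ of point 1 that have point 1 as their nearest neighbor. Removing point 1 destroys at most one counted pair, and only if $D\ge1$. Each counted pair that it creates contains one of these $D$ points. So $W$ changes by at most $2D$. Clearly $\E D\le Np$. If point 1 is the nearest neighbor of point 2, it remains so when point 3 is removed, and the latter event has probability $1/(N-2)$ by symmetry. Thus $\E D(D-1)\le(N-1)(N-2)\,p/(N-2)\le Np$, and $\Var W\le4N\E D^2\le8N^2p$.
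\end{proof}

Next we turn to group 3, conditionally on the pilots. For a marked point $y$, let $F(y)$ be the probability that an independent marked point precedes $y$. The value of $F$ at a random marked point has $j$th moment $1/(j+1)$ by symmetry, so it is uniform on $[0,1]$. Sorting group 3 is thus the same as sorting IID uniform variables. The $F$-values of the separators cut $[0,1]$ into intervals, and we call \emph{gaps} those that end at a separator. Given the separators, the labeled points in each gap are IID, and different gaps are independent. Let $\bar\theta_I$ be the mean of a label in the gap $I$, and put
\[
\Theta_b=\sum_I\bar\theta_I^{\,2}.
\]

\begin{prp}\label{prp:cliques}
Condition on the pilots and on the separators of $\cG_b$. If $b^2\Theta_b\ge xv(b)$ with $x\ge1$, then $\P(T_3\le x/12)\le288/x$.
\end{prp}

\begin{proof}
The clique in the gap $I$ contributes a term with mean $\binom{b-1}2\bar\theta_I^{\,2}\ge b^2\bar\theta_I^{\,2}/6$ and variance at most $b^2+b^3\bar\theta_I^{\,2}$. By Chebyshev's inequality and $v(b)\ge\sqrt{Nb}\ge b$,
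\[
\P\big(W(\cG_b)\le b^2\Theta_b/12\big)\le144\,\frac{Nb+b^3\Theta_b}{(b^2\Theta_b)^2}\le144\Big(\frac1{x^2}+\frac1x\Big).\qedhere
\]
\end{proof}

The main tool says that groups 2 and 3 together do as well as a bin-count test on the cells of any level, although the cells have arbitrary masses and the graphs have a fixed shape. For a cell $A$ let $\lambda_A=N\mu(A)$, and for $1\le\Lambda\le N$ let
\[
V_\ell(\Lambda)=\sum_{A\text{ of level }\ell}N^2w(A)^2\,\frac{\Lambda}{\lambda_A\vee\Lambda}.
\]

\begin{prp}\label{prp:main}
For every $\eta>0$ there is $K=K(\alpha,\eta)$ with the following property. If the pilots are such that $V_\ell(\Lambda)\ge Kv(\Lambda)$ for some $\ell$ and some $\Lambda\in[1,N]$, then, given the pilots, $\P(T_2\vee T_3\le x_\alpha)\le\eta$.
\end{prp}

\begin{proof}
Since $V_\ell(\Lambda)\le N\Lambda$, the hypothesis forces $N\ge K$, and we take $K\ge64$. Call a cell \emph{light} if $\lambda_A<32$ and \emph{heavy} otherwise.

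Suppose first that the light cells account for at least half of $V_\ell(\Lambda)$. Let $J$ be the number of twin pairs of depth at least $\ell$, and let $W=W(\cM_{2,J})$. Associate with each such pair the coarsest cell of level at least $\ell$ that contains it and no other point. A cell $A$ of level $\ell'\ge\ell$ arises in this way exactly when it holds two points and either $\ell'=\ell$ or its parent holds at least three. Given this event, the two labeled points are IID with locations drawn from $\mu(\cdot\mid A)$, so the product of their labels has mean $(\nu(A)/\mu(A))^2\ge0$. Keeping only the light cells of level $\ell$, we get
\[
\E W\ge\sum_{A\text{ light}}\binom N2\nu(A)^2(1-\mu(A))^{N-2}\ge cK\sqrt N,
\]
with $c>0$ absolute. Removing a point destroys at most one twin pair and creates at most one, so $\Var W\le4N$. As $v(j/N)\le\sqrt N$ for all $j\le N$, Chebyshev's inequality gives the claim for $K$ large.

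Suppose now that the heavy cells account for at least half. For a heavy cell $A$, let $b(A)\ge4$ be the largest power of two not exceeding $(\lambda_A/8)\wedge4\Lambda$. Put
\[
e_b=\sum_{A:\,b(A)=b}\lambda_A\theta_*(A)^2 .
\]
The term of $A$ in $V_\ell(\Lambda)$ equals $\lambda_A\theta_*(A)^2(\lambda_A\wedge\Lambda)$, and $\lambda_A\wedge\Lambda\le16\,b(A)$. So $\sum_bb\,e_b\ge Kv(\Lambda)/32$, where $b$ runs over the powers of two in $[4,4\Lambda\wedge N]$. By \eqref{v}, $\sum_bv(b)\le12\,v(\Lambda)$ over the same range. Hence some $b$ satisfies $b\,e_b\ge Kv(b)/384$, and in particular $e_b\ge K/384$.

Let $N_A$ be the number of points of group 3 in $A$. Since $A$ is an interval in the order, it contains at least $N_A/b-2$ gaps, each with $|\bar\theta_I|\ge\theta_*(A)$. Using $2b\le\lambda_A/4$, we obtain
\[
b\,\Theta_b\ge\sum_{A:\,b(A)=b}N_A\theta_*(A)^2-e_b/4 .
\]
The sum has mean $e_b$ and variance at most $e_b$. So, with probability at least $1-16/e_b$, we have $b^2\Theta_b\ge b\,e_b/2\ge Kv(b)/768$. Proposition~\ref{prp:cliques} gives the claim for $K$ large.
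\end{proof}

\section{Minimax optimality for smooth densities}

For $s>0$ let $q=\lceil s\rceil-1$. Let $\cH_s(H)$ be the set of probability densities on $[0,1]^d$ whose partial derivatives of order at most $q$ are bounded by $H$, those of order $q$ being $(s-q)$-H\"older with constant $H$. No lower bound on the densities is assumed. Define
\[
\eps_n(s)=\big(\sqrt{\log\log n}/n\big)^{2s/(4s+d)} .
\]

\subsection{Upper bound}

\begin{thm}\label{thm:holder}
Let $\psi:[0,1]^d\to\cX$ satisfy $H^{-1}\|x-y\|\le\rho(\psi(x),\psi(y))\le H\|x-y\|$, and let $P$ and $Q$ be the images under $\psi$ of densities $f,g\in\cH_s(H)$. There is $B=B(s,d,H,\alpha,\beta)$ such that the multiscale crossmatch test has power at least $1-\beta$ whenever $\|f-g\|_2\ge B\eps_n(s)$.
\end{thm}

\begin{proof}
We may identify $\cX$ with the cube. We may also assume that $n$ is large, since otherwise the hypothesis fails for large $B$. Below, $c,C,c_i,C_i$ are positive constants depending only on $(s,d,H)$. We will choose $\tau\ge1$ large, then $\gamma$ small, and finally $B$ large.

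Let $u=(f-g)/2$ and $\phi=(f+g)/2$ be the densities of $\nu$ and $\mu$. Partition $[0,1]^d$ into cubes $R$ of side $h=1/\lceil\eps_n(s)^{-1/s}\rceil$. Put $u_R=\sup_R|u|$, $\phi_R=\sup_R\phi\ge u_R$ and $\Lambda=Nh^d$. We have
\[
\sigma^2:=\sum_Ru_R^2h^d\ge\|u\|_2^2\ge B^2h^{2s}/4 .
\]
Since $v(\Lambda)\le CNh^{d/2}\sqrt{\log\log n}\le CN^2h^{d+2s}$, this gives
\begin{equation}\label{signal}
N^2h^d\sigma^2\ge cB^2v(\Lambda).
\end{equation}

On $R$ and the cubes adjacent to it, $u$ and $\phi$ are within $C_1h^s$ of polynomials of degree at most $q$. There is $c_1\in(0,1)$ such that, for any two such polynomials, some subcube of $R$ of side $c_1h$ has both of them at least $c_1$ times their supremum over $R$ in absolute value. This follows by rescaling and compactness, as the product of two nonzero polynomials is nonzero. Call $R$ \emph{good} if $u_R\ge4C_1h^s/c_1$. A good cube thus has a subcube $R'$ of side $c_1h$ on which $u$ has constant sign, $|u|\ge c_1u_R/2$ and $\phi\ge c_1\phi_R/2$. In particular,
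\begin{equation}\label{wA}
w(A)\ge c_1^2u_R\,{\rm vol}(A)/4\quad\text{for Borel }A\subset R'.
\end{equation}
Let $R''$ be the cube concentric with $R'$ with half its side. For $B$ large, the good cubes account for at least half of $\sigma^2$. Call a good cube \emph{dense} if $N\phi_Rh^d>\tau$ and \emph{sparse} otherwise.

\emph{Case 1: the dense cubes account for at least $\sigma^2/4$.} Choose $\ell$ with $c_1h/(160H)<r_\ell\le c_1h/(40H)$. By (C2), a cell of level $\ell$ that meets $R''$ lies in $R'$, as does its center, and there are at most $C$ such cells. Let $y_R$ be the fraction of the volume of $R''$ that is covered at level $\ell$. If $R$ is dense, the ball of radius $r_\ell$ around any point of $R''$ has $\mu$-mass at least $c\tau/N$, so $\E(1-y_R)\le e^{-c\tau}$. By Markov's inequality, with probability at least $1-2e^{-c\tau}$, the average of $y_R$ over the dense cubes with weights $u_R^2$ is at least $1/2$. On this event, \eqref{wA} and two applications of the Cauchy--Schwarz inequality give
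\[
\sum_{R\text{ dense}}\ \sum_{A\cap R''\ne\emptyset}N^2w(A)^2\ge cN^2\sum_{R\text{ dense}}u_R^2y_R^2h^{2d}\ge cN^2h^d\sigma^2/16 .
\]
These cells satisfy $\lambda_A\le\Lambda':=H\Lambda\wedge N$. Also $\Lambda'\ge1$ because a dense cube exists, and $v(\Lambda')\le Hv(\Lambda)$. By \eqref{signal}, $V_\ell(\Lambda')\ge cB^2v(\Lambda')$. Choose $\tau$ so that $2e^{-c\tau}\le\beta/6$, and apply Proposition~\ref{prp:main} with $\eta=\beta/6$.

\emph{Case 2: the sparse cubes account for at least $\sigma^2/4$.} We apply Proposition~\ref{prp:pairs} with $\delta=\gamma h$. Take $\gamma$ so small that $2H\gamma\le c_1/4$, $\tau(4H\gamma)^d\le1/2$ and $H(2H\gamma)^d\le1$. If $R$ is sparse, $x\in R''$ and $\rho(x,y)\le\delta$, then $u(x)u(y)\ge c_1^2u_R^2/4$ and $\pi(x,y)\ge1-N\phi_R(4H\delta)^d\ge1/2$. These pairs $(x,y)$ contribute at least $c_2\delta^d\sigma^2$ to the double integral.

For all other pairs we use $\pi(x,y)u(x)u(y)\ge-(u(x)-u(y))^2$. By the equivalence of norms on polynomials, the polynomial approximating $u$ near a cube $R$ has gradient at most $C(u_R+h^s)/h$ on $R$ and the adjacent cubes. So $|u(x)-u(y)|\le C(\gamma u_R+h^s)$ whenever $x\in R$ and $\rho(x,y)\le\delta$. The other pairs therefore contribute at least $-C_2\delta^d\sigma^2(\gamma^2+B^{-2})$. For $\gamma$ small and $B$ large, \eqref{signal} now yields
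\[
\E W\ge cN^2\delta^d\sigma^2\ge c_3\gamma^dB^2v(\Lambda).
\]
Moreover $Np\le\Lambda$, so $\Var W\le8v(\Lambda)^2$ and $\E J\le N\Lambda$. For $B$ large, with probability at least $1-\beta/3$, we have both $W\ge\E W/2>0$ and $J/N\le6\Lambda/\beta$. Then $v(J/N)\le6v(\Lambda)/\beta$ by \eqref{v}, and $T_1\ge c_3\beta\gamma^dB^2/12>x_\alpha$.
\end{proof}

\subsection{Lower bound}

For known $s$, the rate $n^{-2s/(4s+d)}$ cannot be improved \citep{aps}. The argument of \cite{ingster} shows that the iterated logarithm in Theorem~\ref{thm:holder} is necessary for adaptation. We give it in dimension $d$ for completeness.

\begin{thm}\label{thm:adapt}
Fix $d\ge1$, $H>1$ and $0<s_0<s_1$. There is $a>0$ such that, for all large $n$, no level-$\alpha$ test on $[0,1]^d$ has power at least $1-\beta$ against all $f,g\in\cH_s(H)$ with $\|f-g\|_2\ge a\eps_n(s)$, simultaneously for all $s\in[s_0,s_1]$.
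\end{thm}

\begin{proof}
Let $\mathcal J$ be the set of integers $j$ such that $2^{-j}=\eps_n(s)^{1/s}$ for some $s=s(j)\in[s_0,s_1]$. Then $|\mathcal J|\asymp\log n$. Take compactly supported orthonormal wavelets with more than $s_1+1$ derivatives \citep{daubechies}. At each scale $j\in\mathcal J$, select $K_j\asymp2^{jd}$ of them, $\varphi_{j,i}$, with disjoint supports inside the cube. For signs $\zeta_i$, let
\[
g=1,\qquad f=1+a_j\sum_i\zeta_i\varphi_{j,i},\qquad\text{where } n^2a_j^4K_j=\gamma\log\log n .
\]
Then $\|f-g\|_2\asymp\gamma^{1/4}\eps_n(s(j))$, and $f-1$ has $s(j)$-H\"older norm $O(\gamma^{1/4})$, uniformly in $j$. So $f\in\cH_{s(j)}(H)$ for a small enough constant $\gamma<1$.

Let $\mathcal L_j$ be the likelihood ratio with respect to $f=g=1$, averaged over the signs. By orthogonality, $\E\mathcal L_j\mathcal L_{j'}=1$ for $j\ne j'$, while
\[
\E\mathcal L_j^2\le\cosh(na_j^2)^{K_j}\le(\log n)^{\gamma/2}.
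\]
The average of the $\mathcal L_j$ over $\mathcal J$ thus has variance at most $(\log n)^{\gamma/2}/|\mathcal J|\to0$. Hence the average power of any level-$\alpha$ test is at most $\alpha+o(1)$.
\end{proof}

\section{Minimax optimality in general metric spaces}\label{sec:metric}

We now drop all assumptions on the geometry. Let $B(x,r)$ denote an open ball. We say that $P$ and $Q$ are \emph{$(k,\eps)$-separated} if there are $r>0$ and a Borel set $S$ such that
\begin{itemize}
\item[(i)] the part of the support of $\mu$ within distance $1000r$ of $S$ can be covered by $k$ sets of diameter at most $r$;
\item[(ii)] $\displaystyle\int_S\theta_*(B(x,1000r))\,\mu(\dd x)\ge\eps$.
\end{itemize}
The integrand is upper semicontinuous, and the integral is a lower Riemann sum for the total variation distance. Nothing is assumed away from $S$. For example, two distributions on $k$ points at total variation distance $\eps$ are $(k,\eps)$-separated. So are two distributions at total variation distance $2\eps$, if the support of $\mu$ is covered by $k$ sets of diameter $r$ and $\theta$ varies by at most $\eps$ over distances up to $1000r$.

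\subsection{Upper bound}

\begin{thm}\label{thm:metric}
There is $C=C(\alpha,\beta)$ such that, on every separable metric space, the multiscale crossmatch test has power at least $1-\beta$ against every $(k,\eps)$-separated pair, provided that
\[
n\ge C\bigg(\frac{k^{4/5}}{\eps^{6/5}}+\frac{\sqrt{k\log(e+\log k)}}{\eps^2}\bigg).
\]
\end{thm}

\begin{proof}
Let $\omega$ be the measure with density $\IND{x\in S}\,\theta_*(B(x,1000r))$ with respect to $\mu$. Then $\omega\le\mu$, and $w(A)\ge\omega(A)$ for every Borel set $A$ of diameter less than $1000r$. We may take the covering sets $E_1,\dots,E_k$ to be disjoint and Borel, so that $\sum_i\omega(E_i)\ge\eps$. Choose $\ell$ with $r\le r_\ell<4r$, and let $E_i^+$ be the set of points within distance $10r_\ell$ of $E_i$. Let $\eta=\beta/9$ and $\tau=\log(2/\eta)$. Call $i$ \emph{crowded} if $N\mu(E_i^+)>\tau$ and \emph{isolated} otherwise. It suffices to show that the hypothesis of Proposition~\ref{prp:main} holds with probability at least $1-2\eta$.

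\emph{Case 1: the crowded sets have $\omega$-mass at least $\eps/2$.} If $E_i^+$ contains a pilot, all of $E_i$ is covered at level $\ell-2$. For crowded $i$, this fails with probability at most $e^{-\tau}$. By Markov's inequality, with probability at least $1-\eta$, the cells of level $\ell-2$ have total $\omega$-mass at least $\eps/4$. By (C2), they have diameter less than $640r$, and the centers of those meeting $S$ are within $320r$ of $S$ and more than $r$ apart. By (i), at most $k$ of these cells meet $S$. With $\Lambda=1\vee(N/k)$, the Cauchy--Schwarz inequality gives
\[
V_{\ell-2}(\Lambda)\ge N\Lambda\sum_{A\cap S\ne\emptyset}\frac{\omega(A)^2}{\mu(A)+\Lambda/N}\ge\frac{N\Lambda(\eps/4)^2}{1+k\Lambda/N}\ge\frac{N^2\eps^2}{32k}.
\]
If $N\ge k$, then $v(\Lambda)\le N\sqrt{\log(e+\log k)/k}$, and $V_{\ell-2}(\Lambda)\ge Kv(\Lambda)$ for $C$ large. If $N<k$, then $v(\Lambda)=\sqrt N$, and we need $N$ to be a large multiple of $k^{2/3}\eps^{-4/3}$. This holds because
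\[
k^{2/3}\eps^{-4/3}\le\big(k^{4/5}\eps^{-6/5}\big)^{5/6}\big(k^{1/2}\eps^{-2}\big)^{1/6}.
\]

\emph{Case 2: the isolated sets have $\omega$-mass at least $\eps/2$.} All sums over $i$ below run over isolated indices. Let $I_i$ be the indicator that $E_i$ contains a pilot, and let
\[
U=\sum_i(N\omega(E_i))^2I_i .
\]
We have $\E I_i\ge N\mu(E_i)/(1+\tau)$. Hence, by H\"older's inequality,
\begin{equation}\label{EU}
\E U\ge\frac{N^3}{1+\tau}\sum_i\omega(E_i)^3\ge\frac{N^3\eps^3}{8(1+\tau)k^2}=\frac{\sqrt N}{8(1+\tau)}\bigg(\frac N{k^{4/5}\eps^{-6/5}}\bigg)^{5/2}.
\end{equation}
The $I_i$ are negatively correlated and their coefficients are at most $\tau^2$, so $\Var U\le\tau^2\E U$. For $C$ large, $U\ge\E U/2$ with probability at least $1-\eta$.

Let $t=\lceil4\tau(1+\tau)/\eta\rceil$, and let $U'$ be the part of $U$ coming from those $i$ for which $E_i^+$ contains more than $t$ pilots. The probability that $E_i$ contains a pilot and $E_i^+$ contains at least $t$ others is at most $N\mu(E_i)\tau/t$. Thus $\E U'\le\eta\,\E U/4$, and $U-U'\ge\E U/4$ with probability at least $1-2\eta$.

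Consider an index $i$ that contributes to $U-U'$. Every point of $E_i$ is covered at level $\ell$, and its nearest pilot is one of at most $t$ pilots in $E_i^+$. So $E_i$ is split among at most $t$ cells of level $\ell$. By (C2) these cells lie in $E_i^+$, so they satisfy $\lambda_A\le\tau$. Therefore
\[
V_\ell(1)\ge\frac{N^2}\tau\sum_{A:\,\lambda_A\le\tau}\ \sum_i\omega(A\cap E_i)^2\ge\frac{U-U'}{t\tau}\ge\frac{\E U}{4t\tau}.
\]
By \eqref{EU}, this exceeds $K\sqrt N=Kv(1)$ for $C$ large.
\end{proof}

\subsection{Lower bound}

The next result applies to all tests on graphs built from the distances, to energy tests, and to tests with radial kernels, however they are tuned and calibrated.

\begin{thm}\label{thm:lower}
There is $c=c(\alpha,\beta)>0$ such that the following holds for all $k\ge2$ and $\eps\le1/200$. If a distance-based test has level $\alpha$, and power at least $1-\beta$ against all $(k,\eps)$-separated pairs, on every finite metric space, then
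\[
n\ge c\bigg(\frac{k^{4/5}}{\eps^{6/5}}+\frac{\sqrt k}{\eps^2}\bigg).
\]
\end{thm}

The construction makes pairs of observations uninformative by canceling their contributions from one scale to the next, in the spirit of the example of \cite{davies}. It then hides the informative triples among uninformative ones, as in \citep{dkn}.

\begin{proof}
Distinguishing the uniform distribution on $2\lfloor k/2\rfloor$ points from all those at total variation distance $\eps$ requires on the order of $\sqrt k/\eps^2$ observations \citep{paninski}. We may therefore assume that $k^{4/5}\eps^{-6/5}\ge C_0\sqrt k/\eps^2$ for a large constant $C_0$. Since observations can be discarded, it suffices to rule out $n=\lfloor c_0k^{4/5}\eps^{-6/5}\rfloor$, where $c_0$ is a small constant chosen before $C_0$. Then $k$ and $n$ are as large as we wish, $k\eps\ge1$, and
\[
\lambda:=512\,n\eps/k\le512\,c_0(k\eps)^{-1/5}\le1 .
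\]

\emph{The space.} A \emph{cluster} of type $j\in\{0,\dots,10\}$ has a positive half and a negative half, each with $M$ points. Points in different halves are at distance $2^j$. Distinct points in the same half are at distance $2^{j+1}$ if $j<10$, and at distance $1$ if $j=10$. Points in different clusters are at distance $2^{11}$. The triangle inequality holds.

For each type, take independently a Poisson$(2n)$ number of \emph{large} clusters, of weight $1$, and a Poisson$(k/2)$ number of \emph{small} clusters, of weight $\lambda$. Spread the weight of each cluster evenly over its points, and divide by the total weight $\Omega$ to obtain $\mu$. Under the null, $\theta=0$. Under the alternative, $\theta=0$ on the large clusters, and $\theta=\pm1$ on the two halves of each small cluster.

With probability close to one, there are between $4n$ and $32n$ large clusters, and between $k/4$ and $k$ small clusters of each type. Then $4n\le\Omega\le64n$. In that case the alternative is $(k,\eps)$-separated: take $r=1$, and let $S$ be the union of the positive halves of the small clusters of type 10. No other point is within distance 1000 of $S$, and $\mu(S)\ge(k/4)(\lambda/2)/(64n)=\eps$.

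\emph{The data.} Draw a Poisson$(\Omega/2)$ number of points from each of $P$ and $Q$. With probability close to one, each sample has at least $n$ points, so that the test can be applied to random subsamples. As $M\to\infty$, the probability of drawing some point twice tends to zero, so we may treat all draws as distinct. It remains to show that the laws of the labeled distance matrix under the two hypotheses are close in total variation.

The \emph{pattern} of a cluster is the isomorphism class of the labeled metric space drawn from it. The numbers of clusters showing each nonempty pattern $\kappa$ determine the labeled distance matrix, up to a uniformly random ordering. They are independent Poisson variables, with means $m_0(\kappa)$ under the null and $m_1(\kappa)$ under the alternative. Let $\pi_i$ be the law of the pattern of $i$ draws from a cluster of uniformly random type with $\theta=0$. Let $\pi_i'$ be the same with $\theta=\pm1$. For a pattern with $i$ points,
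\[
m_0(\kappa)\ge\frac{22n}{e\,i!}\,\pi_i(\kappa),\qquad m_1(\kappa)-m_0(\kappa)=\frac{11k}2\,\frac{e^{-\lambda}\lambda^i}{i!}\,\big(\pi_i'(\kappa)-\pi_i(\kappa)\big).
\]
Clearly $\pi_1'=\pi_1$. The distance between two draws is uniform on $\{1,2,4,\dots,2^{10}\}$, whether they fall in the same half or in different halves. Hence $\pi_2'=\pi_2$. For every $i$, the unlabeled pattern has the same law in both cases, and under $\pi_i$ the labels are independent fair signs, so $\pi_i'\le2^i\pi_i$. The Kullback--Leibler divergence between the two laws is therefore at most
\[
\sum_\kappa\frac{(m_1(\kappa)-m_0(\kappa))^2}{m_0(\kappa)}\le\frac{4k^2}n\sum_{i\ge3}\frac{(2\lambda)^{2i}}{i!}=O\Big(\frac{k^2\lambda^6}n\Big)=O\Big(\frac{n^5\eps^6}{k^4}\Big)=O(c_0^5).
\]
By Pinsker's inequality, for $c_0$ small and then $C_0$ and $M$ large, this is incompatible with level $\alpha$ and power $1-\beta>\alpha$.
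\end{proof}

\begin{rem}
The number 1000 is not special. With more cluster types, the lower bound holds for any constant in its place and all small enough $\eps$.
\end{rem}

\section{Consistency against all fixed and directional alternatives}

The last result needs no regularity at all. Taking $\delta_n=1$ in it gives consistency against every fixed alternative.

\begin{thm}\label{thm:consistent}
Let $\mu$ be a probability measure on a separable metric space. Let $\theta_0$ be a Borel function, not $\mu$-almost everywhere zero, with $|\theta_0|\le1$ and $\int\theta_0\dd\mu=0$. Let $P=(1+\delta_n\theta_0)\mu$ and $Q=(1-\delta_n\theta_0)\mu$, where $0<\delta_n\le1$ and $\sqrt n\,\delta_n\to\infty$. Then the power of the multiscale crossmatch test tends to one.
\end{thm}

\begin{proof}
There is a Lipschitz function $\varphi$ with $|\varphi|\le1$ and $\gamma:=\int\varphi\,\theta_0\dd\mu>0$. By (C2), we can fix $\ell$ so that $\varphi$ varies by at most $\gamma/4$ on any cell of level $\ell$. Fix $\eta>0$. By separability, the expected $\mu$-mass of the points farther than $r_\ell/2$ from $z_1,\dots,z_i$ tends to zero as $i\to\infty$. By (C3), there is thus a fixed $i$ such that, for $N\ge i$ and with probability at least $1-\eta$, at most $i$ cells of level $\ell$ carry mass at least $1-\gamma/4$. Summing over these cells, $\sum_A|\int_A\theta_0\dd\mu|\ge\gamma/2$. So one of them satisfies $|\int_A\theta_0\dd\mu|\ge2a$, where $a=\gamma/(4i)$.

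Take a power of two $b$ with $aN/8<b\le aN/4$. By the Glivenko--Cantelli theorem for the uniform distribution, with probability tending to one, all the intervals cut out by the separators have length at most $2b/N\le a/2$. Up to a null set, the cell $A$ is a union of gaps and of at most two pieces of such intervals. The integral of $\theta_0$ over these gaps is then at least $a$ in absolute value, so one of them has $|\bar\theta_I|\ge a\delta_n$. Since $v(b)\le N$,
\[
b^2\Theta_b/v(b)\ge a^4N\delta_n^2/64\to\infty .
\]
By Proposition~\ref{prp:cliques} and Lemma~\ref{lem:iid}, the limit superior of the type II error is at most $3\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{rem}
Our results concern rates, and the constants have not been optimized. The test is randomized through the initial shuffle and the marks. We make no optimality claim for Rosenbaum's original statistic.
\end{rem}

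\end{document}
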